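\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\title{Continua of Tangent Cones of Noncollapsed Limits\\ with Lower Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y^n$ be a noncollapsed limit of manifolds with a lower Ricci curvature bound, and let $\overline\Omega_{Y,p}$ be the set of cross sections of its tangent cones at $p$. This set is compact and connected, and its members have equal volume. Colding and Naber proved a converse for the closure of a connected smooth family containing a Ricci closable manifold. We show that the smooth family can be replaced by an arbitrary compact connected set of limits of smooth cross sections if and only if $n\le4$. For $n=3$ we obtain a complete classification: the sets $\overline\Omega_{Y,p}$ are exactly the compact connected sets of Alexandrov $2$-spheres with curvature at least $1$ and equal area. For every $n\ge5$ there is an additional obstruction, a characteristic number carried by the singular set. Because of it, two intersecting sets which both occur can have a union which does not. For cones of nonnegative isotropic curvature the extension holds in all dimensions. As an application, every compact connected metrizable space is homeomorphic to some $\overline\Omega_{Y,p}$.
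\end{abstract}

\section{Introduction}

Let $n\ge3$, and let $(M^n_\alpha,g_\alpha,p_\alpha)\stackrel{GH}{\to}(Y,d,p)$ be a convergent sequence of complete manifolds with
\begin{align}
\Ric(M_\alpha)&\ge-(n-1)\,,\label{e:ric}\\
\Vol(B_1(p_\alpha))&\ge v>0\,.\label{e:vol}
\end{align}
By Cheeger and Colding \cite{ChC1}, \cite{ChC2}, each tangent cone of $Y$ at $p$ is a metric cone $C(X)$ over a compact space of diameter at most $\pi$. The volume $\Vol(X)=\mathcal H^{n-1}(X)$ is positive and is the same for all tangent cones at $p$. The cross section $X$ itself may vary, see \cite{P2}, \cite{ChC2}. We write $\overline\Omega_{Y,p}$ for the set of cross sections which occur, with the Gromov-Hausdorff topology. The tangent cones are the accumulation points, as $r\to0$, of the continuous precompact curve $(Y,r^{-1}d,p)$. Hence $\overline\Omega_{Y,p}$ is compact and connected.

Call a set $K$ of compact metric spaces \emph{admissible} if it is nonempty, compact and connected, and $\Vol$ is a positive constant on $K$. Call it \emph{realized} if $K=\overline\Omega_{Y,p}$ for some limit satisfying (\ref{e:ric}) and (\ref{e:vol}). Thus realized sets are admissible. The following question is due to Colding and Naber \cite{CN}:
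\begin{quote}
Which admissible sets are realized?
\end{quote}
Their answer uses the next notion. Here $cX$ denotes $X$ with its distances multiplied by $c$.

\begin{definition}
A \emph{cap} for a closed Riemannian manifold $X$ is a complete manifold with $\Ric\ge0$ which, outside a compact set, is isometric to the complement of a ball about the vertex of $C(X)$. We say that $X$ is \emph{Ricci closable} if $cX$ has a cap for every $0<c<1$.
\end{definition}

In \cite{CN} the compact set is required to be a ball, which will play no role. Theorem 1.1 of \cite{CN} states that the closure of a smooth family $(X^{n-1},g_s)$, parametrized by a connected manifold, is realized if the volume is constant, $\Ric\ge n-2$, and one member is Ricci closable. Reiser \cite{Re} applied this theorem to many new closable manifolds, and Zhou \cite{Z} constructed four-manifolds with $\Ric\geq0$ asymptotic to cones over all small spherical space forms.

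A set obtained from \cite{CN} has a dense path connected subset of smooth metrics on one manifold. A general admissible set may contain no smooth space and no nonconstant path. Our main theorem determines the dimensions in which the smooth family can be dispensed with. Let $\cR_n$ be the set of closed, connected, orientable Riemannian $(n-1)$-manifolds with $\Ric\ge n-2$. A bar over a class of manifolds denotes the set of its Gromov-Hausdorff limits of positive volume.

\begin{theorem}\label{t:main}
The following statement holds for $n=3$ and $n=4$, and fails for every $n\ge5$: each admissible set $K\subseteq\overline\cR_n$ which contains a limit of Ricci closable members of $\cR_n$ is realized.
\end{theorem}

In dimension three this leads to a complete answer to the question.

\begin{theorem}\label{t:three}
Let $n=3$. A set is realized if and only if it is a nonempty compact connected set of Alexandrov spaces of curvature $\ge1$, all homeomorphic to $S^2$ and all of the same area.
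\end{theorem}

The positive half of Theorem \ref{t:main} is a case of a result valid in all dimensions. For $n\ge4$ let $\cP_n\subseteq\cR_n$ consist of those $X$ for which $C(X)$ has nonnegative isotropic curvature away from the vertex. Equivalently, $\Rm_X-I$ is weakly PIC1, where $I$ is the curvature operator of the unit sphere. On a three-manifold this says exactly that $\Ric\ge2$, so $\cP_4=\cR_4$. Put $\cP_3=\cR_3$.

\begin{theorem}\label{t:general}
Let $n\ge3$ and let $K\subseteq\overline\cP_n$ be admissible.
\begin{enumerate}
\item If $K$ contains a limit of Ricci closable members of $\cP_n$, then $K$ is realized.
\item If $K$ contains a limit of simply connected manifolds with $\Rm\ge I$, then $K$ is realized.
\item If $K$ contains a limit of simply connected members of $\cP_n$, then $cK$ is realized for all sufficiently small $c>0$.
\end{enumerate}
In each case the $M_\alpha$ can be chosen with $\Ric\ge0$.
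\end{theorem}

Parts (2) and (3) have no closability hypothesis. For instance, every admissible set of limits of three-spheres with $\Ric\ge2$ is realized after a rescaling. Part (2) also determines the possible topological types of the set $\overline\Omega_{Y,p}$.

\begin{corollary}\label{c:continua}
For every $n\ge3$, each nonempty compact connected metrizable space is homeomorphic to a realized set.
\end{corollary}

In particular $\overline\Omega_{Y,p}$ need not be path connected, contrary to a remark in the introduction of \cite{CN}.

The negative half of Theorem \ref{t:main} holds in a strong form.

\begin{theorem}\label{t:example}
For every $n\ge5$ there is a continuous path $X_t\in\overline\cR_n$, $t\in[-1,1]$, of constant volume such that:
\begin{enumerate}
\item $X_t$ is smooth and Ricci closable for every $t\neq0$.
\item The sets $K_+=\{X_t:t\ge0\}$ and $K_-=\{X_t:t\le0\}$ are both realized.
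\item $K_+\cup K_-$ is not realized.
\end{enumerate}
\end{theorem}

Hence for $n\ge5$ the realized sets cannot be characterized by admissibility together with conditions on their individual members. The space $X_0$ is smoothed by a bubble $\mathbb{C}P^2\setminus D^4$ for $t>0$ and by a four-ball for $t<0$. We show that the number $w_2^2$ of the bubble cannot change from one scale to the next. The half $K_+$ is modeled on Example II of \cite{CN}, which uses the bubbles of Perelman \cite{P1}.

To prove Theorem \ref{t:general} we show that two members of $\cP_n$ which are Gromov-Hausdorff close are joined by a short path of metrics along which the Ricci bound is almost preserved. Such paths are then traversed by slowly varying cones, as in \cite{CN}. The paths come from Ricci flow, and to match two flows we need uniqueness for flows starting from a singular space. For surfaces this is due to Richard \cite{Ri}. Under sectional curvature bounds see Flower \cite{F} and Flower, Lee and Schulze \cite{FLS}. We prove the version that we need. As in \cite{F}, we smooth the initial isometry and then evolve it. The evolution is the graphical mean curvature flow coupled to Ricci flow of Lee, Tam and Wan \cite{LTW}, which builds on \cite{TW}.

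In dimension four our results fall short of a complete classification. We do not prove that every cross section lies in $\overline\cR_4$, although by \cite{BPS} each is homeomorphic to a spherical space form. We also leave open whether closability is automatic, and whether it is necessary.

\begin{question}
Is every metric on $S^3$ with $\Ric\ge2$ Ricci closable?
\end{question}

\begin{question}
If $X$ is smooth and $C(X)$ is a noncollapsed limit, is $X$ Ricci closable?
\end{question}

Lemma \ref{l:criterion} answers the second question when the approximating manifolds have $\Ric\ge0$ and converge in $C^2$ on one annulus.

\section{Proof of Theorem \ref{t:general}}

From now on $m=n-1$. We use repeatedly that $\Vol$ is continuous on the Gromov-Hausdorff closure of the closed $m$-manifolds with $\Ric\ge0$ and diameter at most $D$; see \cite{C} and \cite[Theorems 3.1, 5.9]{ChC2}. This closure is compact, and collapsed limits have volume zero. A piecewise smooth path of metrics is always reparametrized to be smooth.

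\subsection{Necks}

The first lemma is a version of \cite[Lemma 2.1]{CN} in which both ends are exactly conical.

\begin{lemma}\label{l:neck}
Let $g_s$, $s\in[0,1]$, be a smooth path of metrics of constant volume on a closed connected manifold $X^m$, with $\Ric\ge(m-1)\kappa^2$. Let $0<b<a<\kappa$. For all large $L$ there is a metric
\begin{align}\label{e:neck}
\bar g=e^{2t}\big(\psi(t)^{-2}dt^2+\gamma_t\big)
\end{align}
on $\RR\times X$ with $\Ric\ge0$ such that:
\begin{enumerate}
\item $\psi$ is nonincreasing, with $\psi=a$ for $t\le0$ and $\psi=b$ for $t\ge L$.
\item Up to diffeomorphisms, $\gamma_t$ runs through the path $g_s$. It is constant for $t\le0$ and for $t\ge L$, and $|\dot\gamma_t|=O(L^{-1})$.
\end{enumerate}
In particular, the inner and outer ends of $\bar g$ are conical, with cross sections $a(X,g_0)$ and $b(X,g_1)$.
\end{lemma}

\begin{proof}
By Moser's argument \cite{Mo} we may pull back by a smooth family of diffeomorphisms and assume that the volume density of $g_s$ is independent of $s$. Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac34,\infty)$. Choose a smooth $\psi_0$ which equals $a$ on $(-\infty,0]$, equals $b$ on $[1,\infty)$, and has $\psi_0'<0$ on $(0,1)$. Put $\gamma_t=g_{\chi(t/L)}$ and $\psi(t)=\psi_0(t/L)$.

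The endomorphism $B=\frac12\gamma^{-1}\dot\gamma$ is trace free. The slices have unit normal $\nu=e^{-t}\psi\,\partial_t$ and shape operator $e^{-t}\psi(\mathrm{id}+B)$. For $\xi$ tangent to a slice, the Riccati, Codazzi and Gauss equations give
\begin{align*}
e^{2t}\,\overline{\Ric}(\nu,\nu)&=-m\psi\dot\psi-\psi^2|B|^2\,,\\
e^{2t}\,\overline{\Ric}(\nu,e^{-t}\xi)&=\psi\,(\mathrm{div}_\gamma B)(\xi)\,,\\
e^{2t}\,\overline{\Ric}{}^{\top}&=\Ric_\gamma-\big((m-1)\psi^2+\psi\dot\psi\big)(\mathrm{id}+B)-\psi^2\dot B\,.
\end{align*}
The last line is the tangential block, viewed as an endomorphism. It is at least $(m-1)(\kappa^2-a^2)-O(L^{-1})$. On $[L/4,3L/4]$ the first line is at least $c/L-O(L^{-2})$ for some $c>0$, while the square of the second is $O(L^{-2})|\xi|^2$. So $\overline\Ric>0$ there when $L$ is large. Elsewhere $B=0$, so the second line vanishes and the first is nonnegative.
\end{proof}

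The next proposition holds in every dimension. It contains Theorem 1.1 of \cite{CN}: take loops in the parameter manifold, based at the closable member, whose images become dense in the family.

\begin{proposition}\label{p:paths}
Let $K$ be admissible. Suppose that $\Gamma_j$, $j\geq1$, are smooth paths of metrics on closed connected $m$-manifolds such that:
\begin{enumerate}
\item Up to isometry, $\Gamma_j$ runs from $Z_j$ to $Z_{j+1}$, and each $Z_j$ is Ricci closable.
\item $\Ric\ge(m-1)(1-o(1))$ along $\Gamma_j$ as $j\to\infty$.
\item The image of $\Gamma_j$ converges to $K$ in the Hausdorff distance induced by $d_{GH}$.
\end{enumerate}
Then $K$ is realized by a limit of manifolds with $\Ric\ge0$.
\end{proposition}

\begin{proof}
Let $V$ be the volume of the members of $K$. The volumes along $\Gamma_j$ tend uniformly to $V$, so we rescale every metric to have volume exactly $V$. After discarding finitely many paths, there are then $0<\kappa_j\to1$ such that $\Ric\ge(m-1)\kappa_j^2$ along $\Gamma_j$ and $\kappa_jZ_j$ is Ricci closable. Choose $0<c_1<c_2<\cdots\to1$ with $c_{j+1}<\kappa_j$.

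Apply Lemma \ref{l:neck} to $\Gamma_j$, traversed backwards, with $a=c_{j+1}$, $b=c_j$, and $L$ so large that $|\dot\gamma|\le1/j$. The inner cross section of this neck is $c_{j+1}Z_{j+1}$, which is the outer cross section of the next one. A translation in $t$ only rescales (\ref{e:neck}). We can therefore stack the necks, separated by conical pieces, to get a metric of the form (\ref{e:neck}) on $\RR\times X$ with $\Ric\ge0$. As $t\to-\infty$ we have $\psi\to1$ and $|\dot\gamma_t|\to0$, and the accumulation set of $(X,\gamma_t)$ is $K$. The completion $Y$ is obtained by adding one point $p$.

Let $t_i\to-\infty$, and rescale distances by $e^{-t_i}$. For fixed $T$, the region $\{|t-t_i|\le T\}$ is $(1+o(1))$-bi-Lipschitz to the corresponding annulus in $C(X,\gamma_{t_i})$. The region inside it has diameter $O(e^{-T})$. Hence the tangent cones at $p$ are exactly the cones over members of $K$.

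Finally, cut $Y$ in the conical piece with cross section $c_jZ_j$, and replace the inner part by a cap for $c_jZ_j$. Scale the cap so that its nonconical part is much smaller than the radius of the cut. This gives complete manifolds $M_j$ with $\Ric\ge0$. They agree with $Y$ outside sets whose diameters tend to zero, so they converge to $Y$ and satisfy (\ref{e:vol}).
\end{proof}

\subsection{Closability}

\begin{lemma}\label{l:isotopy}
Along a smooth path of metrics with constant volume and $\Ric\ge m-1$, if one metric is Ricci closable then all are.
\end{lemma}

\begin{proof}
Suppose that $g_0$ is Ricci closable. Given $b<1$, choose $a\in(b,1)$ and glue a cap for $a(X,g_0)$ into the inner end of the neck of Lemma \ref{l:neck}. The result is a cap for $b(X,g_1)$.
\end{proof}

\begin{lemma}\label{l:criterion}
Let $(X,g)\in\cR_n$. Suppose that there are compact manifolds $(N_i,h_i)$ with $\Ric\ge0$ whose boundaries $\{5\}\times X$ have collars $[1,5]\times X$ on which $h_i\to g_C=d\rho^2+\rho^2g$ in $C^2$. Then $X$ is Ricci closable.
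\end{lemma}

\begin{proof}
Fix $0<c<1$. Choose a smooth function $w(\rho)$ with $w=1$ for $\rho\le2$, $w'<0$ on $(2,4)$, and $w=c$ for $\rho\ge4$. Require that $w=1-e^{-1/(\rho-2)}$ just to the right of $2$. Define $u$ by $\rho u'=w-1$ and $u=0$ for $\rho\le2$. Then $e^{2u}g_C$ is a warped product whose warping function has derivative $w$ with respect to arclength. So it has $\Ric>0$ for $2<\rho<4$, and for $\rho\ge4$ it is conical with cross section $cX$.

On the collar the formula for a conformal change gives, wherever $u''\le0$,
$$
\Ric(e^{2u}h_i)\ge\Ric(h_i)+\big(-u''|d\rho|_{h_i}^2-C|u'|\big)h_i\,,
$$
with $C$ independent of $i$. As $\rho\downarrow2$ we have $u''<0$ and $u'/u''\to0$. Hence $\Ric(e^{2u}h_i)\ge0$ for $\rho\le2+\delta$, where $\delta\in(0,1)$ is independent of large $i$. Use a fixed cutoff to pass from $e^{2u}h_i$ to $e^{2u}g_C$ on $[2+\delta,3]$, and continue by $e^{2u}g_C$. On $[2+\delta,3]$ the resulting metrics converge in $C^2$ to a metric with $\Ric>0$. For large $i$ we obtain a cap for $cX$.
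\end{proof}

\subsection{Ricci Flow}

Let $\lambda_1\ge\dots\ge\lambda_m$ denote the singular values of the differential of a map between $m$-manifolds. The map is \emph{area decreasing} if $\lambda_1\lambda_2<1$ everywhere. Weakly PIC1 metrics satisfy
\begin{align}\label{e:ric2}
\sec(e_1,e_3)+\sec(e_2,e_3)\ge0\quad\text{for all orthonormal }e_1,e_2,e_3\,,
\end{align}
and this implies $\Ric\ge0$. The following lemma is essentially contained in \cite{LTW}. We include the maximum principle argument.

\begin{lemma}\label{l:area}
Let $g(t)$ and $h(t)$, $t\in[0,T)$, be smooth Ricci flows satisfying (\ref{e:ric2}) on closed manifolds $M^m$ and $N^m$, $m\ge3$. Then an area decreasing map $(M,g(0))\to(N,h(0))$ is homotopic, for each $t<T$, to an area decreasing map $(M,g(t))\to(N,h(t))$.
\end{lemma}

\begin{proof}
Rescale time so that $\partial_tg=-\Ric_g$ and $\partial_th=-\Ric_h$. Evolve the graph of the map by mean curvature in $(M\times N,g(t)\oplus h(t))$. Let $S$ be the restriction of $g\oplus(-h)$ to the graph. Its eigenvalues are $S_i=(1-\lambda_i^2)/(1+\lambda_i^2)$. Put $C_i=2\lambda_i/(1+\lambda_i^2)$, so that $S_i^2+C_i^2=1$. The map is area decreasing exactly when $\theta=S_1+S_2>0$. By \cite[Lemma 2.1, Theorem 2.1]{LTW} the flow exists for a short time, and it continues as a graph as long as $\theta$ has a positive lower bound. It thus suffices to bound $\theta$ from below on compact time intervals.

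At a given point choose orthonormal bases with $df(u_i)=\lambda_iv_i$. Let $A^a_{il}$ be the components of the second fundamental form in the frames obtained by normalizing $u_i+\lambda_iv_i$ and $v_a-\lambda_au_a$. Let $\bar K_{ik}=\sec_g(u_i,u_k)+\sec_h(v_i,v_k)$, with $\bar K_{ii}=0$. Extend the tangent frame orthonormally, by parallel transport in space and by Uhlenbeck's trick in time. At the given point $\nabla_lS_{ii}=-2C_iA^i_{il}$. Substituting the Ricci flow equations into \cite[Lemma 3.1]{LTW} gives
\begin{align}\label{e:S}
(\partial_t-\Delta)S_{ii}=2\sum_{a,l}(S_i+S_a)(A^a_{il})^2+\frac12C_i^2\sum_k\bar K_{ik}S_k\,.
\end{align}

Suppose that the point is a positive spatial minimum of $\theta$. Then it is also a spatial minimum of $S_{11}+S_{22}\ge\theta$. Add (\ref{e:S}) for $i=1,2$. The terms of the first sum with $a\ne i$ are nonnegative. We have $|S_1|\le S_2$, hence $C_1\ge C_2$, and also $C_1A^1_{1l}+C_2A^2_{2l}=0$. If $S_1<0$ then $C_1>0$, so that $|A^1_{1l}|\le|A^2_{2l}|$. In all cases, therefore,
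$$S_1(A^1_{1l})^2+S_2(A^2_{2l})^2\ge0\,.$$
Since $C_1^2-C_2^2=\theta(S_2-S_1)$, the curvature terms add up to
$$
\frac12C_1^2\Big(\bar K_{12}\,\theta+\sum_{k\ge3}(\bar K_{1k}+\bar K_{2k})S_k\Big)+O(\theta)\ge-C\theta\,.
$$
Here we used (\ref{e:ric2}) and $S_k\ge S_2>0$, and $C$ depends only on $m$ and the curvature bounds of the two flows. The maximum principle now gives $\min\theta(t)\ge e^{-Ct}\min\theta(0)$.
\end{proof}

A Ricci flow with $\Ric\ge0$ and $|\Rm|\le C/t$ satisfies the distance estimate
\begin{align}\label{e:dist}
d_0-C'\sqrt t\le d_{g(t)}\le d_0\,,
\end{align}
where $d_0=\lim_{t\to0}d_{g(t)}$ induces the manifold topology and $C'=C'(C,m)$; see \cite[Lemma 3.1]{ST}.

\begin{proposition}\label{p:unique}
Let $g(t)$ and $h(t)$, $0<t<T$, be Ricci flows on closed, connected, orientable manifolds $M^m$ and $N^m$, $m\ge3$, satisfying (\ref{e:ric2}) and $|\Rm|\le C/t$. If they have the same Gromov-Hausdorff limit as $t\to0$, then $(M,g(t))$ and $(N,h(t))$ are isometric for each $t$.
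\end{proposition}

\begin{proof}
By (\ref{e:dist}) there is a homeomorphism $\phi:M\to N$ which is an isometry for the two metrics $d_0$. Choose orientations so that it has degree one.

\medskip\noindent{\bf Step 1:} \emph{For each $t$ there are smooth maps $f_j:(M,g(t))\to(N,h(t))$ of degree one with $\lambda_1\lambda_2\le1+o(1)$.}

Fix a small $\tau>0$ and embed $(N,h(\tau))$ isometrically in some $\RR^L$. For small $\sigma>0$ put $\epsilon=C'\sqrt\sigma$. By (\ref{e:dist}),
$$|\phi(x)-\phi(y)|\le d_{g(\sigma)}(x,y)+\epsilon\,.$$
So for each unit vector $e$, the function $\langle\phi,e\rangle$ is within $\epsilon$ of the $1$-Lipschitz function $\inf_y\big(\langle\phi(y),e\rangle+d_{g(\sigma)}(\cdot,y)\big)$. Let $H_s$ be the heat semigroup of the fixed metric $g(\sigma)$. Since $\Ric\ge0$, we have the standard estimates
$$
|\nabla H_su|\le\Lip(u)\,,\qquad|\nabla H_su|\le\frac{\|u\|_\infty}{\sqrt{2s}}\,,\qquad|H_su-u|\le\sqrt{2ms}\,\Lip(u)\,.
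$$
It follows that $H_\epsilon\phi$ is $(1+\sqrt\epsilon)$-Lipschitz and tends uniformly to $\phi$ as $\sigma\to0$. Composing with the nearest point projection gives smooth maps $(M,g(\sigma))\to(N,h(\tau))$, homotopic to $\phi$, with Lipschitz constant at most $1+o(1)$ as $\sigma\to0$.

For $c<1$ and small $\sigma$ these maps are area decreasing into $(N,c\,h(\tau))$. Lemma \ref{l:area} then gives area decreasing maps of degree one
$$(M,g(\sigma+t))\to(N,c\,h(\tau+t/c))\,.$$
Letting $\sigma,\tau\to0$ and $c\to1$, with $\sigma$ chosen last, proves the claim.

\medskip\noindent{\bf Step 2:} \emph{There is a $1$-Lipschitz surjection $(N,h(t))\to(M,g(t))$.}

Since $m\ge3$, Step 1 bounds both $\|\Lambda^{m-1}df_j\|$ and the absolute value of the Jacobian $J_j$ by $1+o(1)$. As $\int_MJ_j=\Vol(N)$, we get $\Vol(N)\le\Vol(M)$. By symmetry the volumes are equal, and therefore $J_j\to1$ in $L^1$.

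For $u\in C(M)$ and a regular value $y$ of $f_j$, set
$$P_ju(y)=\sum_{f_j(x)=y}\operatorname{sgn}J_j(x)\,u(x)\,.$$
Then $\|P_ju\|_{L^1}\le C\|u\|_\infty$, and $\int_NP_ju\;\omega=\int_Mu\,f_j^*\omega$ for every $m$-form $\omega$. For smooth $u$ and a vector field $W$ on $N$, Stokes' theorem gives
$$
\Big|\int_NP_ju\;\mathrm{div}\,W\Big|=\Big|\int_Mdu\wedge f_j^*(\iota_W\mathrm{vol})\Big|\le(1+o(1))\,\Lip(u)\int_M|W|\circ f_j\,.
$$
The last integral tends to $\int_N|W|$, because $J_j\to1$ in $L^1$. Thus $P_ju$ is bounded in $BV$. Along a subsequence, $P_ju\to Pu$ in $L^1$ for every $u\in C(M)$. For smooth $u$ the limit is Lipschitz, with $\Lip(Pu)\le\Lip(u)$.

Each $f_j$ is onto, and $\int_N\#f_j^{-1}(y)=\int_M|J_j|\to\Vol(N)$. So outside a set whose measure tends to zero, $y$ has exactly one preimage, and it has positive sign. Hence $P$ is multiplicative, $P1=1$, and $\|Pu\|_\infty\le\|u\|_\infty$. Therefore $P$ is a unital homomorphism $C(M)\to C(N)$, which means that $Pu=u\circ F$ for a continuous map $F:N\to M$. The Lipschitz bound shows that $F$ is $1$-Lipschitz. Since $\int_NPu=\lim\int_MuJ_j=\int_Mu$, it is onto.

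\medskip
By symmetry there is also a $1$-Lipschitz surjection in the other direction. A $1$-Lipschitz surjection of a compact metric space onto itself is an isometry \cite[Theorem 1.6.15]{BBI}. Applying this to the composition shows that $F$ is an isometry.
\end{proof}

We can now prove the main technical lemma.

\begin{lemma}\label{l:connect}
For all $V,\epsilon>0$ there is $\delta>0$ with the following property. Let $X,X'\in\cP_n$ have volume at least $V$ and satisfy $d_{GH}(X,X')<\delta$. Then, up to isometry, $X$ and $X'$ are joined by a smooth path of metrics which have $\Ric\ge(1-\epsilon)(m-1)$ and are $\epsilon$-close to $X$ in $d_{GH}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $X_i$, $X_i'$ converging to the same space $X_\infty$. By the Myers and Bishop-Gromov theorems, their unit balls have volume bounded from below. Hence their Ricci flows $g_i(t)$, $g_i'(t)$ exist on a common interval $[0,T]$ and satisfy $|\Rm|\le C/t$. This is \cite{S} for $m\le3$, and \cite[Theorem 2]{BCW} for closed weakly PIC1 manifolds in general.

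The flows stay in $\cP_n$. This is clear for $m=2$. For $m\ge3$ the weakly PIC1 cone is convex and invariant under Hamilton's equation $\dot R=Q(R)$, see \cite{H1}, \cite{B}. By \cite[Lemma 2.1]{BW},
$$Q(R+I)=Q(R)+2\,\Ric(R)\wedge\mathrm{id}+(m-1)I\,.$$
When $R$ is weakly PIC1 the last two terms are nonnegative curvature operators. So the translate of the cone by $I$ is also invariant.

By (\ref{e:dist}) and the continuity of volume, we may decrease $T$ so that all volumes stay above $V/2$. Cheeger's injectivity radius estimate and Hamilton's compactness theorem \cite{H2} then give subsequential smooth limits $g(t)$ and $g'(t)$, $0<t<T$, on closed manifolds. By (\ref{e:dist}), both converge to $X_\infty$ as $t\to0$. Proposition \ref{p:unique} shows that they are isometric at each time. For $m=2$ apply it to the products with a circle; an isometry of the products preserves the kernel of $\Ric$, hence the factors.

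Fix $t$ with $C'\sqrt t<\epsilon/4$. After pulling back by diffeomorphisms, $g_i(t)$ and $g_i'(t)$ converge smoothly to the same metric, which has $\Ric\ge m-1$. Now follow $g_i$ from time $0$ to time $t$, then the line segment from $g_i(t)$ to $g_i'(t)$, and then $g_i'$ back to time $0$. For large $i$ this path has the required properties, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
(1) Let $V$ be the volume on $K$, and let $Z_j\in\cP_n$ be Ricci closable with $Z_j\to X_*\in K$. Let $\delta_j\le1/j$ be a decreasing sequence such that $\delta_j$ satisfies Lemma \ref{l:connect} for $V/2$ and $1/j$. Passing to a subsequence of the $Z_j$, we may assume that $d_{GH}(Z_j,X_*)<\delta_j/3$ and $\Vol(Z_j)\ge V/2$.

Since $K$ is compact and connected, it contains a finite $1/j$-dense sequence which starts and ends at $X_*$ and has steps shorter than $\delta_j/3$. Replace the first term by $Z_j$ and the last by $Z_{j+1}$. Replace each of the others by a member of $\cP_n$ of volume at least $V/2$ within distance $\delta_j/3$. Join consecutive terms by Lemma \ref{l:connect}. The resulting path $\Gamma_j$ has $\Ric\ge(1-1/j)(m-1)$, and its image is within Hausdorff distance $2/j$ of $K$. Proposition \ref{p:paths} completes the proof.

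(2) Let $X$ be simply connected with $\Rm\ge I$, so that $X\in\cP_n$. By Deruelle \cite{D}, there is a complete expanding Ricci soliton with nonnegative curvature operator which is smoothly asymptotic to $C(X)$. Its blow-downs satisfy the hypothesis of Lemma \ref{l:criterion}. So $X$ is Ricci closable, and (1) applies.

(3) For $m=2$ this follows from (2), so let $m\ge3$. Let $X_i\in\cP_n$ be simply connected and converge to a member of $K$. By Lemma \ref{l:connect} there is $i_0$ such that every $X_i$ with $i\ge i_0$ is joined to $X_{i_0}$ by a path with $\Ric\ge(m-1)/2$ and $\Vol\ge V/2$. By the convergence theorems of Hamilton \cite{H1} and Brendle \cite{B}, $X_{i_0}$ is joined to a round sphere by a path with $\Ric>0$.

Along the concatenated paths, the scale invariant quantity $(\min\Ric)\,\Vol^{2/m}$ has a positive lower bound independent of $i$. Rescale the $i$-th path to have constant volume $\Vol(cX_i)$. For small $c$, independent of $i$, it then has $\Ric\ge m-1$. Round spheres of radius at most $1$ are Ricci closable, so $cX_i$ is Ricci closable by Lemma \ref{l:isotopy}. Since $c\,\cP_n\subseteq\cP_n$ for $c\le1$, part (1) applies to $cK$.
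\end{proof}

Since $\cP_n=\cR_n$ for $n\le4$, this proves the positive half of Theorem \ref{t:main}.

\section{Proofs of Theorem \ref{t:three} and Corollary \ref{c:continua}}

\begin{proof}[Proof of Theorem \ref{t:three}]
Let $X\in\overline\Omega_{Y,p}$. The cone $C(X)$ is itself a noncollapsed limit of three-manifolds. By Ketterer \cite{K}, $(X,\mathcal H^2)$ is an $\mathrm{RCD}(1,2)$ space. By Lytchak and Stadler \cite{LS} it is then an Alexandrov surface of curvature $\ge1$. By Simon and Topping \cite{ST}, $C(X)$ is a topological manifold, which forces $X$ to be a sphere. Since realized sets are admissible, the conditions are necessary.

Conversely, Alexandrov's approximation theorem shows that an Alexandrov $2$-sphere of curvature $\ge1$ is a Gromov-Hausdorff limit of smooth spheres of curvature $\ge1$; see \cite{Ri}. So a set as in the theorem is realized by Theorem \ref{t:general}(2).
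\end{proof}

\begin{proof}[Proof of Corollary \ref{c:continua}]
Metrics with trivial isometry group are dense \cite{E}, so there is such a metric $g$ on $S^m$ with $\Rm>I$. Ebin's slice through $g$ is an infinite dimensional manifold of pairwise nonisometric metrics, on which the volume has nonzero differential at $g$. The level set of the volume through $g$ therefore contains a Hilbert cube of metrics with $\Rm>I$. This cube is compact and maps continuously and injectively to the Gromov-Hausdorff space, so it is embedded there. Every compact metrizable space embeds in the Hilbert cube, and Theorem \ref{t:general}(2) applies to every nonempty compact connected subset of it.
\end{proof}

\section{Example}

In this section we prove Theorem \ref{t:example}, and with it the negative half of Theorem \ref{t:main}. Put $k=n-5\ge0$.

\subsection{Bubble Construction}

Let $\sigma_1,\sigma_2,\sigma_3$ be a left invariant orthonormal coframe on the unit sphere $S^3$. The metric
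$$dy^2+\alpha(y)^2\sigma_1^2+\beta(y)^2(\sigma_2^2+\sigma_3^2)$$
has Ricci eigenvalues $R_0,R_1,R_2,R_2$, where
\begin{align*}
R_0&=-\frac{\alpha''}\alpha-2\frac{\beta''}\beta\,,\qquad
R_1=-\frac{\alpha''}\alpha-2\frac{\alpha'\beta'}{\alpha\beta}+2\frac{\alpha^2}{\beta^4}\,,\\
R_2&=-\frac{\beta''}\beta-\frac{\alpha'\beta'}{\alpha\beta}-\frac{\beta'^2}{\beta^2}+\frac{4\beta^2-2\alpha^2}{\beta^4}\,.
\end{align*}
Set $a=\frac1{\sqrt3}\sin\frac{\sqrt3\pi}2=0.235\ldots$ and $b=1/\sqrt5$, and note that $b^2<a<b$. For $y\ge0$ define
\begin{align*}
\alpha_+&=\tfrac1{\sqrt3}\sqrt{1+y^2}\,\sin(\sqrt3\arctan y)\,,&\beta_+&=b\sqrt{1+y^2}\,,\\
\alpha_-&=ay+(1-a)\arctan y\,,&\beta_-&=by+(1-b)\arctan y\,.
\end{align*}
The first pair gives a smooth metric on $N_+=\mathbb{C}P^2\setminus\{\mathrm{pt}\}$, and the second a smooth metric on $N_-=\RR^4$. In both cases $\alpha-ay$ and $\beta-by$ are bounded, and $\beta'\ge0$.

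We have $\alpha_+''/\alpha_+=-2(1+y^2)^{-2}$ and $\beta_+''/\beta_+=(1+y^2)^{-2}$. Thus both $\alpha_\pm$ are concave, with slope decreasing from $1$ to $a$. Hence
$$ay\le\alpha_\pm\le y\,,\qquad a\le y\alpha_\pm'/\alpha_\pm\le1\,.$$
On $N_+$ we also have $\alpha_+^2\le(1+y^2)/3$, and therefore
$$
R_0=0\,,\qquad R_1\ge\frac{(50a^2-2)y^2}{(1+y^2)^2}\ge0\,,\qquad
\frac{4\beta^2-2\alpha^2}{\beta^4}\ge\frac{10/3}{1+y^2}\,,\qquad R_2\ge\frac{4/3}{1+y^2}\,.
$$
On $N_-$ both functions are concave, $\alpha\le\beta\le y$, and $b\le y\beta'/\beta\le1$. Moreover $y\alpha\ge\beta^2$. Indeed, the inequality $a+(1-a)x\ge(b+(1-b)x)^2$ holds at $x=0$ and $x=1$, hence by convexity at $x=y^{-1}\arctan y$. So on $N_-$
$$R_0\ge0\,,\qquad R_1\ge-\frac2{y^2}+\frac{2\alpha^2}{\beta^4}\ge0\,,\qquad R_2\ge-\frac2{y^2}+\frac2{\beta^2}\ge0\,.$$

\subsection{The Cross Sections}

For $0<|t|\le1$ put $\alpha_t(y)=|t|\,\alpha_\pm(y/|t|)$ and $\beta_t(y)=|t|\,\beta_\pm(y/|t|)$, where $\pm$ is the sign of $t$. Put $\alpha_0=ay$ and $\beta_0=by$. For $s\in[0,\pi/2]$ and $y=\sin s$ define
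\begin{align}\label{e:link}
g_t=ds^2+\alpha_t(y)^2\sigma_1^2+\beta_t(y)^2(\sigma_2^2+\sigma_3^2)+\cos^2s\;g_{S^k}\,.
\end{align}
For $k=0$ this means two copies glued along $s=\pi/2$. For $t\ne0$, $g_t$ is a smooth metric on a closed orientable $m$-manifold. This manifold is a sphere for $t<0$. For $t>0$ it contains $N_+\times S^k$ as an open set, so it has $w_2\ne0$. The metric $g_0$ is the spherical join of $S^k$ and a Berger sphere. It is singular exactly along $\{y=0\}=S^k$, where the volume density is $ab^2<1$.

For $t\neq0$, the four dimensional base of the warped product (\ref{e:link}) has Ricci eigenvalues
\begin{gather*}
(1-y^2)R_0+y\Big(\frac{\alpha'}\alpha+2\frac{\beta'}\beta\Big)\,,\qquad
(1-y^2)R_1+2y^2\frac{\alpha^2}{\beta^4}+y\frac{\alpha'}\alpha\,,\\
(1-y^2)R_2+y^2\,\frac{4\beta^2-2\alpha^2}{\beta^4}+y\frac{\beta'}\beta\,,
\end{gather*}
where everything is computed from $\alpha_t,\beta_t$. The first two are at least $a$. The third is at least $b$ for $t<0$, and at least $\frac43(t^2+y^2)^{-1}\ge\frac23$ for $t>0$. Since $\alpha',\beta'\ge0$, the warping function $\cos s$ has nonpositive Hessian, and its Laplacian is at most $-\cos s$. So the warping does not decrease the Ricci curvature in the base directions. For $k\ge1$ the Ricci curvature in the fiber directions is at least $k$. Hence $\Ric(g_t)\ge a$ for all $t\ne0$.

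As $t\to0$ we have $g_t\to g_0$ smoothly on $\{y>0\}$. The projection to the hemisphere $ds^2+\cos^2s\,g_{S^k}$ is a submetry for every $t$, and its fibers have diameter $O(y+|t|)$. It follows that the coordinates give Gromov-Hausdorff approximations from $g_t$ to $g_0$. The volumes converge as well.

Let $X_t$ be $g_t$ rescaled to have volume $V$. For small $V$ we have $X_t\in\cR_n$ for all $t\ne0$. A reflection of $S^k$ induces an isometric involution of $g_{\pm1}$ whose fixed set is a nonempty two-sided hypersurface. By Reiser \cite[Proposition 3.2]{Re}, a closed manifold with $\Ric>0$ and such an involution is Ricci closable after a sufficiently small rescaling. Fix $V$ so small that $X_1$ and $X_{-1}$ are Ricci closable. Lemma \ref{l:isotopy} then gives part (1) of Theorem \ref{t:example}. Part (2) follows from Proposition \ref{p:paths}, applied to the paths from $X_{\pm1}$ to $X_{\pm1/j}$ and back.

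\subsection{The Obstruction}

We use the Reifenberg stability theorem of Cheeger and Colding in its local form; see \cite[Appendix 1]{ChC2}, and also \cite[Section 3]{KM} and \cite[Section 9]{BPS}.
\begin{quote}
Let complete $n$-manifolds $M_j$ satisfying (\ref{e:ric}) converge to a space $W$. Let $G$ be a relatively compact open subset of a region where $W$ is a smooth Riemannian $n$-manifold. Then for large $j$ there are open topological embeddings $\Phi_j:G\to M_j$ which are $o(1)$-close to the Gromov-Hausdorff approximations. Their images eventually contain all points which approximate a given compact subset of $G$.
\end{quote}

Cohomology is taken with $\ZZ_2$ coefficients. Let $M$ be an $n$-manifold. Call an open set $U\subseteq M$ a \emph{window} if $H^1(U)=H^2(U)=0$. In that case $w_2(M)$ has a unique lift $w_U\in H^2(M,U)$. Let $O\subseteq M$ be open, and let $f:O\to\RR^{k+1}$ be a continuous map such that $Z=f^{-1}(0)\setminus U$ is compact. With $\mu$ the generator of $H^{k+1}(\RR^{k+1},\RR^{k+1}\setminus0)$, we have
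$$w_U^2\smile f^*\mu\in H^n(O,O\setminus Z)\,.$$
Let $\iota(O,f,U)\in\ZZ_2$ be the value of this class on the fundamental class of $O$ along $Z$. By naturality and the uniqueness of $w_U$, this number is unchanged if we
\begin{itemize}
\item shrink $O$ to a smaller neighborhood of $Z$,
\item replace $U$ by a larger window, or
\item deform $f$ while the sets $Z$ stay in a fixed compact subset of $O$.
\end{itemize}
Since $w_2$ is a topological invariant, $\iota$ is also preserved by open topological embeddings.

On $C(X_t)$ let $\rho$ be the distance to the vertex $o$, and let $\omega\in S^k\subseteq\RR^{k+1}$ be the last coordinate in (\ref{e:link}). Define
$$\Theta_t=(u,v)=\big(\rho\sqrt{1-y^2}\,\omega,\ \rho y\big)\in\RR^{k+1}\times\RR\,,$$
so that $|\Theta_t|=\rho$. For $L>1$ put $Q_L=\{|u|<L,\ L^{-1}<v<L\}$. The set $\Theta_t^{-1}(Q_L)$ is diffeomorphic to $Q_L\times S^3$. It is thus a window, and it is relatively compact in the smooth part of the cone.

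An isometry of $X_0$ preserves the singular set $S^k$ and acts on it by some $A\in O(k+1)$. Up to the scale factor, the distance from a point of $X_0$ to $\omega'\in S^k$ is $\arccos(\sqrt{1-y^2}\,\langle\omega,\omega'\rangle)$. Therefore
\begin{align}\label{e:isom}
\text{an isometry of $C(X_0)$ fixing $o$ transforms $(u,v)$ into $(Au,v)$.}
\end{align}

Let $(M,q)$ be a complete pointed $n$-manifold. An \emph{$\epsilon$-chart at scale $r$} is a pair $(F,U)$ such that, after distances are divided by $r$:
\begin{enumerate}
\item $F=(F_1,F_2):B_{100}(q)\to\RR^{k+1}\times\RR$ is continuous and $\epsilon$-close to $\Theta_0\circ\Psi$, for some pointed $\epsilon$-Gromov-Hausdorff approximation $\Psi:B_{100}(q)\to B_{100}(o)\subseteq C(X_0)$.
\item $U$ is a window with $F^{-1}(Q_2)\subseteq U\subseteq F^{-1}(Q_4)$.
\end{enumerate}
We call the chart \emph{odd} if $\iota(\{F_2<1\},F_1-z,U)=1$ for every unit vector $z\in\RR^{k+1}$. For small $\epsilon$ this makes sense, since the set $Z$ is the compact set $\{F_1=z,\ F_2\le\frac12\}\setminus U$.

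If $M$ satisfies (\ref{e:ric}) and $(M,q)$ is close enough to $(C(X_0),o)$, depending on $\epsilon$, then it has an $\epsilon$-chart at scale $1$. Indeed, $F$ is obtained from a partition of unity, and we may take $U=\Phi(\Theta_0^{-1}(Q_3))$ with $\Phi$ given by stability.

\begin{lemma}\label{l:constant}
There is $\epsilon_0>0$ with the following property. Let $M$ satisfy (\ref{e:ric}), and let $(F,U)$ and $(F',U')$ be $\epsilon_0$-charts at scales $1$ and $r\in[\frac12,1]$. Then one is odd if and only if the other is.
\end{lemma}

\begin{proof}
Consider a sequence of counterexamples with $\epsilon_0\to0$; we suppress the index. Along a subsequence the two Gromov-Hausdorff approximations, brought to the same scale, differ in the limit by an isometry of $B_{50}(o)$ fixing $o$. Such an isometry extends to the cone. Composing $F_1'$ with an orthogonal map does not affect oddness. So by (\ref{e:isom}) we may assume that $rF'-F\to0$ uniformly on $B_{40}(q)$.

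By stability, the window $U''=\Phi(\Theta_0^{-1}(Q_{20}))$ eventually contains $F^{-1}(Q_{10})$, and hence both $U$ and $U'$. We compute both invariants using $U''$. Fix a unit vector $z$. Both sets $Z$ then lie in $\{F_2\le\frac1{10}\}$, so we may shrink both domains to $O=B_{40}(q)\cap\{F_2<\frac14\}$. On $O$ consider the linear homotopy from $F_1-z$ to $F_1'-z$. Its zeros satisfy $|F_1|\le1+o(1)$. Those outside $U''$ therefore lie in $\{|F_1|\le2,\ F_2\le\frac1{10}\}$, which is a compact subset of $O$. So the two invariants agree for every $z$, a contradiction.
\end{proof}

\begin{lemma}\label{l:ends}
Let $t\ne0$ be sufficiently small. If $M$ satisfies (\ref{e:ric}) and $(M,q)$ is close enough to $(C(X_t),o)$, depending on $t$, then $M$ has an $\epsilon_0$-chart at scale $1$ which is odd if $t>0$ and is not odd if $t<0$.
\end{lemma}

\begin{proof}
Stability gives an embedding $\Phi$ of $\{\frac1{10}<\rho<10\}\subseteq C(X_t)$ into $M$. Choose a continuous approximation $F$ of $\Theta_t$ which equals $\Theta_t\circ\Phi^{-1}$ on $\Phi(\{\frac15\le\rho\le5\})$, and put $U=\Phi(\Theta_t^{-1}(Q_3))$. The coordinate map $C(X_t)\to C(X_0)$ carries $\Theta_t$ to $\Theta_0$, and it is a Gromov-Hausdorff approximation on $B_{100}(o)$ with error tending to zero with $t$. So $(F,U)$ is an $\epsilon_0$-chart.

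Its invariant can be computed in $C(X_t)$. There $u$ is a submersion near $\Sigma=\{u=z,\ v\le1\}$, so $\Sigma$ has trivial normal bundle and
$$\iota=\langle w_U^2,[\Sigma,\partial\Sigma]\rangle\,.$$
For $t<0$ the slice $\Sigma$ is a four-ball, and $\iota=0$. For $t>0$ it is $\mathbb{C}P^2$ minus an open ball. Then $w_U$ restricts to the lift of $w_2(\Sigma)\ne0$, which generates $H^2(\Sigma,\partial\Sigma)$ and has nonzero square. So $\iota=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}(3)]
Suppose that $\overline\Omega_{Y,p}=K_+\cup K_-$, where $(M_\alpha,p_\alpha)\to(Y,p)$. Fix a metric for the pointed Gromov-Hausdorff topology. Let $\delta>0$ be such that every $M$ which satisfies (\ref{e:ric}) and is $\delta$-close to $C(X_0)$ has an $\epsilon_0$-chart at scale $1$. Choose $\eta>0$ so small that, for $0<|t|\le\eta$, Lemma \ref{l:ends} applies and $C(X_t)$ is $\delta/2$-close to $C(X_0)$. Put
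$$A_0=\{C(X_t):|t|\le\eta\}\,,\qquad A_\pm=\{C(X_t):\pm t\ge\eta\}\,.$$
The compact sets $A_+$ and $A_-$ are disjoint, and neither contains $C(X_0)$.

The continuous curve $Y_r=(Y,r^{-1}d,p)$ accumulates, as $r\to0$, exactly on $A_-\cup A_0\cup A_+$. So for all large $i$ there is an interval of scales $I_i\subseteq(0,1)$, with endpoints $r_i^+$ and $r_i^-$, such that:
\begin{enumerate}
\item $\operatorname{dist}(Y_r,A_-\cup A_0\cup A_+)<1/i$ for $r\in I_i$.
\item $\operatorname{dist}(Y_r,A_\pm)\ge1/i$ for $r\in I_i$, with equality at $r=r_i^\pm$.
\end{enumerate}
It follows that $\operatorname{dist}(Y_r,A_0)<1/i$ on $I_i$. Along a subsequence, $Y_{r_i^\pm}$ converges to an element of $A_0\cap A_\pm$. This element is $C(X_{t_\pm})$ for some $t_\pm$ with $0<\pm t_\pm\le\eta$.

Fix $i$ large, and then $\alpha$ large. The manifold $(M_\alpha,p_\alpha)$ has an $\epsilon_0$-chart at every scale in $I_i$. By Lemma \ref{l:ends} it has an odd chart at scale $r_i^+$ and a chart which is not odd at scale $r_i^-$. These two scales are joined by finitely many scales in $I_i$ with consecutive ratios in $[\frac12,2]$. Since the scales are less than $1$, the rescaled manifolds still satisfy (\ref{e:ric}). Applying Lemma \ref{l:constant} to each consecutive pair gives a contradiction.
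\end{proof}

\end{document}
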